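\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\tor}{tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\BEnd}{E_b}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cf}{cf}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\bbP}{\mathbb P}
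\newcommand{\Zh}{\widehat{\mathbb Z}}
\newcommand{\Bh}{\widehat B}
\newcommand{\cc}{\mathfrak c}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\covM}{\mathrm{cov}(\mathsf{meagre})}
\newcommand{\cofN}{\mathrm{cof}(\mathsf{null})}

\begin{document}

\title[Baer's realization problem]{Baer's realization problem for rings of countable torsion-free rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which rings of countable torsion-free rank, and in particular which countable rings, are endomorphism rings of abelian groups. When the additive group is reduced, the answer is a local-global principle: the only obstructions lie at the individual primes at which the ring has torsion. For a countable ring, the obstruction at a prime vanishes exactly when the ring has a certain triangular form. We prove the principle in ZFC for a wider class of rings, of arbitrary cardinality. Our results contain the realization theorems of Corner and of Dugas and G\"obel, as well as the existence of boundedly endo-rigid groups with prescribed reduced torsion part. The principle fails in rank $\aleph_1$, and its validity for rings of cardinality $\aleph_1$ is independent of $\mathrm{ZFC}+\neg\mathrm{CH}$.
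\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Groups in this paper are abelian, and rings are associative with identity. The \emph{rank} of a group $G$ is the dimension of $\Q\otimes G$. A group is \emph{reduced} if it has no nonzero divisible subgroup. Such terms, when applied to a ring, always refer to its additive group. We call $R$ an \emph{endomorphism ring} if $R\cong\End(G)$ for some group $G$. The following question is known as Baer's realization problem. It is Problem 44 in Fuchs \cite{F58}, and it is the starting point of the papers \cite{AGS1} and \cite{AGS2} of Asgharzadeh, Golshani and Shelah.

\begin{problem}\label{baer}
Characterize the endomorphism rings.
\end{problem}

For torsion-free rings much is known. Corner \cite{C63} proved that every countable reduced torsion-free ring is the endomorphism ring of a countable group. Dugas and G\"obel \cite{DG} realized all cotorsion-free rings; for realizations by almost free groups, see \cite{GHS} and \cite{AGS2}.

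Torsion changes the nature of the problem, because the ring then remembers a part of the group. For instance, $\Z\times\Z/p\Z$ is not an endomorphism ring, while $\Z[1/p]\times\Z/p\Z$ is one. The standard results for mixed groups therefore prescribe $\End(G)$ only modulo an ideal, such as the ideal $\BEnd(G)$ of endomorphisms with bounded image. This is the form of the theorem of Corner and G\"obel \cite{CG}. It is also the form of the main theorem of \cite{AGS1}, which gives large \emph{boundedly endo-rigid} groups, that is, groups with $\End(G)=\Z+\BEnd(G)$, whose torsion part is a given reduced group. The full ring has been studied for special classes, among them separable $p$-groups \cite{Li} and self-small $sp$-groups of finite rank \cite{KTT}, and Misyakov \cite{Mis} has given a general criterion in response to \cite[Problem 84]{F}. To our knowledge, however, there has been no explicit description of the countable endomorphism rings, and no reduction of Problem \ref{baer} to separate primes. We provide both.

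Let $S(R)$ be the set of primes $p$ for which $R[p]:=\{r\in R:pr=0\}$ is nonzero. Our first result removes the word ``torsion-free'' from Corner's theorem.

\begin{theorem}\label{countable}
A countable reduced ring $R$ is an endomorphism ring if and only if, for every $p\in S(R)$,
\[
R\cong\begin{pmatrix}\End(T)&\Hom(L,T)\\0&R'\end{pmatrix},\tag{$\triangle_p$}
\]
where $T$ is a nonzero finite $p$-group, $R'$ is a ring with $R'[p]=0$, and $L$ is a left $R'$-module with additive group $\Zh_p^{\,d}$, $0\le d<\omega$, such that $L/pL$ is faithful over $R'/pR'$.

Such a ring is the endomorphism ring of a countable group if and only if the dimensions $\dim_{\F_p}R[p]$ are bounded.
\end{theorem}

No compatibility between different primes is required. This is an instance of a general principle, in which the torsion part may have any size and any Ulm length. By a \emph{$p$-adic cotorsion group} we mean a reduced cotorsion group which is a module over the $p$-adic integers $\Zh_p$.

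\begin{definition}\label{model}
A \emph{model of $R$ at $p$} is a $p$-adic cotorsion group $C_p$ with a ring homomorphism $\rho_p:R\to\End(C_p)$ which induces a bijection $R[p]\to\End(C_p)[p]$ and an injection $R/pR\to\End(C_p)/p\End(C_p)$.
\end{definition}

The following is our main result. We write $S^{-1}R$ for $\Z[1/p:p\in S]\otimes R$.

\begin{theorem}\label{main}
Let $R$ be a reduced ring and let $S=S(R)$. Assume that every cotorsion subgroup of $S^{-1}R$ is countable. Then $R$ is an endomorphism ring if and only if it has a model at every $p\in S$.
\end{theorem}

The assumption holds for all rings of countable rank. For $S=\emptyset$ the statement is the theorem of Dugas and G\"obel. In countable rank we can also prescribe the cotorsion hull of the group, and with it the torsion subgroup and all quotients $G/nG$.

\begin{theorem}\label{hull}
Let $C$ be a reduced cotorsion group, and let $R\subseteq\End(C)$ be a subring of countable rank. There is a group $G$ with cotorsion hull $C$ and $\End(G)=R$ if and only if $\End(C)/R$ is torsion-free.
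\end{theorem}

The existence of boundedly endo-rigid groups with prescribed torsion follows from the case of rank one; see Corollary \ref{ags}.

Section 2 collects the facts that we use. Section 3 deals with the main difficulty. The usual constructions start from a large free module over the ring, whereas here the module $C$ is imposed on us and need not be anywhere near free. We prove that a countable space of operators on $\Q\otimes C$ is determined by at most $2^{\aleph_0}$ linear relations, however large $C$ is (Proposition \ref{few}). We then encode these relations in a single subspace by means of transcendental scalars. The use of such scalars is due to Corner \cite{C63}, and their use for encoding distinguished submodules goes back to G\"obel and May \cite{GM89}. In Section 4 we glue the resulting object to a torsion-free module which takes care of the primes outside $S$. That module is built with twofold branches, an idea taken from the twofold black box of \cite{AGS1}.

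In Section 5 we prove Theorem \ref{countable}, and we characterize the reduced endomorphism rings of cardinality less than $2^{\aleph_0}$ (Theorem \ref{small}). We also show that countability cannot be dropped from our results.

\begin{theorem}\label{sharp}
\begin{enumerate}[(a)]
\item There is a reduced ring of rank $\aleph_1$ which has a model at every prime and is not an endomorphism ring.
\item The criterion in the first part of Theorem \ref{countable} is valid for all reduced rings of cardinality less than $\covM$, and it fails for a reduced ring of cardinality $\cofN$. Its validity for reduced rings of cardinality $\aleph_1$ is independent of $\mathrm{ZFC}+\neg\mathrm{CH}$.
\end{enumerate}
\end{theorem}

Section 6 treats the rings that are not reduced. If such a ring has rank less than $2^{\aleph_0}$, then any group realizing it has finite rank. The criterion is again in terms of $p$-adic data, but one of its conditions links the primes (Lemma \ref{split} and Theorem \ref{finite}). Together with Theorem \ref{main}, this settles Problem \ref{baer} for all rings of countable rank.

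\section{Preliminaries}

\begin{notation}
We put $\cc=2^{\aleph_0}$ and write $\bbP$ for the set of primes. For $S\subseteq\bbP$, an \emph{$S$-number} is a product of primes from $S$. The torsion subgroup of a group $A$ is $\tor(A)$, and its $p$-component is $\Gamma_p(A)$. We put $\Q A=\Q\otimes A$, and denote the images of $x\in A$ and of $Y\subseteq A$ in $\Q A$ by $\bar x$ and $\overline Y$. A homomorphism and the map which it induces after tensoring with $\Q$ are denoted by the same letter. A homomorphism is \emph{bounded} if its image is killed by a positive integer. Vector spaces are over $\Q$ unless another field is named. ``Almost all'' means ``all but finitely many''.
\end{notation}

A group $C$ is \emph{cotorsion} if $\Ext(A,C)=0$ for all torsion-free $A$. A group is \emph{cotorsion-free} if it has no nonzero cotorsion subgroup. We use the following without further comment, along with the fact that bounded pure subgroups are direct summands.

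\begin{fact}[See {\cite[\S\S39, 54--58]{F}}]\label{cot}
\begin{enumerate}[(a)]
\item Products and homomorphic images of cotorsion groups are cotorsion. The $\Z$-adic and $p$-adic completions of a group are reduced cotorsion. If $C$ is reduced cotorsion, then so are $\Hom(A,C)$ for every $A$, and $C/C_0$ for every cotorsion subgroup $C_0$.
\item If $B/A$ is torsion-free and divisible and $C$ is reduced cotorsion, then every homomorphism $A\to C$ extends uniquely to $B$. Every reduced group $G$ lies in a reduced cotorsion group $G^\bullet$, its \emph{cotorsion hull}, with $G^\bullet/G$ torsion-free and divisible.
\item Reduced cotorsion groups are $\Zh$-modules, and homomorphisms between them are $\Zh$-linear. Such a group is a product $C=\prod_pC_p$ of $p$-adic cotorsion groups, and $\End(C)=\prod_p\End(C_p)$.
\end{enumerate}
\end{fact}

By (b), we identify $\End(G)$ with $\{\varphi\in\End(G^\bullet):\varphi G\subseteq G\}$. Note that $\tor(G^\bullet)=\tor(G)$ and $G^\bullet/nG^\bullet=G/nG$.

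\begin{lemma}\label{gen}
Let $C$ be reduced cotorsion and $Y\subseteq C$. Let $F$ be the free group on $Y$, and let $[Y]$ be the image of the induced map $\widehat F\to C$ from its $\Z$-adic completion. Then $[Y]$ is a cotorsion subgroup of size at most $(|Y|+2)^{\aleph_0}$. If $C/\langle Y\rangle$ is divisible, then $[Y]=C$. In particular, if $C$ is $p$-adic and a finite set $Y$ spans $C/pC$, then $Y$ generates $C$ over $\Zh_p$.
\end{lemma}

\begin{proof}
The first assertion is clear. If $C/\langle Y\rangle$ is divisible, then $C/[Y]$ is both divisible and reduced.
\end{proof}

Recall that $\covM$ is the least number of meagre sets covering a perfect Polish space, and that $\cofN$ is the cofinality of the ideal of Lebesgue null sets; see \cite{BJ}.

\begin{lemma}\label{baire}
Let $C$ be reduced cotorsion, and let $\psi_i$, $i\in I$, be unbounded homomorphisms from $C$ to reduced groups. Assume that $I$ is countable, or that $|I|<\covM$ and every $C/pC$ is finite. Then there is $x\in C$ such that every $\psi_i(x)$ has infinite order.
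\end{lemma}

\begin{proof}
By Lemma \ref{gen} we may assume that $C=\widehat F$ with $F\ne0$ free, and with $F$ countable in the second case. The $\Z$-adic topology on $C$ is completely metrizable, and in the second case it is perfect Polish. So it suffices to show that $\ker(m\psi_i)$ is nowhere dense for $m>0$. Otherwise its closure is an open subgroup and contains $kC$ for some $k>0$. Then $kC\subseteq\ker(m\psi_i)+klC$ for every $l>0$. Hence $km\psi_i(C)$ is divisible, and therefore zero, a contradiction.
\end{proof}

In particular, a homomorphism from $C$ to a reduced torsion group is bounded. It follows that $\Q\End(C)$ acts faithfully on $\Q C$.

The next lemma lets us do linear algebra over a field at all primes simultaneously. Growth conditions are a known source of transcendence in $\prod_p\F_p/\bigoplus_p\F_p$; see \cite{MS} and \cite{Mih}.

\begin{lemma}\label{field}
The ring $\Q\Zh$ has a unital subring $\K$ which is a purely transcendental field extension of $\Q$ of transcendence degree $\cc$.
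\end{lemma}

\begin{proof}
For real $0<r<1$ put $k_r(p)=\lfloor\exp((\log p)^r)\rfloor$. For each $p$ choose algebraically independent elements $t_{r,p}\in\Zh_p$, $0<r<1$, and put
\[
\pi_r=(k_r(p)+pt_{r,p})_p\in\Zh.
\]
Let $r_1<\dots<r_n$ and $0\ne f\in\Z[X_1,\dots,X_n]$. Every component of $f(\pi_{r_1},\dots,\pi_{r_n})$ is nonzero. As $p\to\infty$, we have $k_{r_1}(p)\to\infty$, each $k_{r_{i+1}}(p)$ outgrows all powers of $k_{r_i}(p)$, and $p$ outgrows all powers of $k_{r_n}(p)$. So one monomial of $f$ dominates the others, and
\[
0<|f(k_{r_1}(p),\dots,k_{r_n}(p))|<p
\]
for large $p$. Thus almost all components of $f(\pi_{r_1},\dots,\pi_{r_n})$ are units. This element is therefore a positive integer times a unit of $\Zh$, and is invertible in $\Q\Zh$.
\end{proof}

We fix $\K$, and call the $\pi_r$ its \emph{variables}. If $C$ is reduced cotorsion, then $\Q C$ is a $\K$-vector space and $\Q\End(C)$ is a $\K$-algebra of $\K$-linear maps.

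Finally, we need the existence of rigid systems of subspaces. It rests on the combinatorics of Shelah \cite{Sh}.

\begin{fact}[See \cite{C89}, \cite{GM90}]\label{rigid}
Every infinite-dimensional vector space has finitely many subspaces such that the only endomorphisms leaving all of them invariant are the scalars.
\end{fact}

\section{Test spaces for operators on cotorsion groups}

Throughout this section, $C$ is a reduced cotorsion group, $W=\Q C$, and $\cN$ is a $\Q$-subspace of $\Q\End(C)$. Operators act on $W^n$ coordinatewise. For $U\subseteq W^n$, we write $\cN U$ for the span of $\{au:a\in\cN,\ u\in U\}$.

\begin{definition}\label{test}
\begin{enumerate}[(1)]
\item A subspace $X\subseteq W$ is a \emph{test space} for $\cN$ if $X+\overline C=W$, and every $\varphi\in\Q\End(C)$ with $\varphi X\subseteq\cN X$ belongs to $\cN$.
\item We call $\cN$ \emph{reflexive} if it contains every $\varphi\in\Q\End(C)$ such that $\varphi x\in\cN x$ for all $x\in W$.
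\item A \emph{system} is a family $\cU$ of at most $\cc$ subspaces $U\subseteq W^{n(U)}$, where $1\le n(U)<\omega$. An operator $\varphi\in\Q\End(C)$ \emph{respects} $\cU$ if $\varphi U\subseteq\cN U$ for all $U\in\cU$.
\end{enumerate}
\end{definition}

The second notion is a version of algebraic reflexivity; compare \cite{La}. The aim of the section is the following result.

\begin{theorem}\label{testthm}
The space $\cN$ has a test space in each of the following cases:
\begin{enumerate}[(a)]
\item $\cN$ is countable;
\item $\cN$ is reflexive, $|\cN|<\cc$, and $|C|\le\cc$.
\end{enumerate}
\end{theorem}

We first encode a system in one subspace.

\begin{lemma}\label{code}
Assume $|\cN|<\cc$, and let $\cU$ be a system. There is a subspace $X\subseteq W$ such that $X+\overline C=W$, and every $\varphi\in\Q\End(C)$ with $\varphi X\subseteq\cN X$ respects $\cU$.
\end{lemma}

\begin{proof}
We may assume $W\in\cU$. Put $\theta=(|\cN|+\aleph_0)^+\le\cc$. Choose distinct variables $\pi_{i,U,k}$ of $\K$ for $i<\theta$, $U\in\cU$ and $k<n(U)$. Let $\K_i$ be the subfield generated by all variables other than the $\pi_{j,U,k}$ with $j\ge i$. Fix a $\K$-basis of $W$, and let $W_i$ be its $\K_i$-span. The $W_i$ increase with $i$, and every subset of $W$ of size less than $\theta$ lies in one of them.

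For $w\in W^{n(U)}$ write $\pi_{i,U}\cdot w=\sum_k\pi_{i,U,k}w_k$. For finite sums we have:
\[
\text{if }\sum_{i,U}\pi_{i,U}\cdot w_{i,U}=0\text{ and }w_{i,U}\in W_i^{n(U)},\text{ then all }w_{i,U}=0.\tag{$*$}
\]
Indeed, take the largest $i$ with some $w_{i,U}\neq0$. The terms with smaller index lie in $W_i$, while $1$ and the $\pi_{i,U,k}$ are linearly independent over $\K_i$. This is impossible.

Let $X$ be the span of
\[
\{\pi_{i,U}\cdot u:\ i<\theta,\ U\in\cU,\ u\in U,\ \cN u\subseteq W_i^{n(U)}\}.
\]
Every element of $\cN X$ has the form $\sum\pi_{i,U}\cdot w_{i,U}$ with $w_{i,U}\in\cN U\cap W_i^{n(U)}$. Suppose that $\varphi X\subseteq\cN X$ and $u\in U\in\cU$. Choose $i$ with $\cN u\cup\{\varphi u\}\subseteq W_i^{n(U)}$. Then
\[
\pi_{i,U}\cdot\varphi u=\varphi(\pi_{i,U}\cdot u)\in\cN X,
\]
and $(*)$ gives $\varphi u\in\cN U$.

Since $W\in\cU$, every $w\in W$ equals $fx$ for some $f\in\K$ and $x\in X$. Take $m>0$ with $mx\in\overline C$. As $\Q\Zh=\Q+m\Zh$, we obtain $w\in X+\overline C$.
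\end{proof}

The next proposition is the step which removes all restrictions on $C$.

\begin{proposition}\label{few}
If $\cN$ is countable, there is a system such that every operator respecting it belongs to $\cN$.
\end{proposition}

\begin{proof}
By Lemma \ref{baire} there is $x_0\in W$ with $ax_0\ne0$ for all nonzero $a\in\cN$. Call $Y\subseteq W$ \emph{controlled} if there is a system such that every operator which respects it and kills $x_0$ vanishes on $Y$.

It suffices to prove that $W$ is controlled. Indeed, add $\Q x_0$ to a system witnessing this. If $\varphi$ respects the enlarged system, then $\varphi x_0=ax_0$ for some $a\in\cN$. The operator $\varphi-a$ respects the system and kills $x_0$, so $\varphi=a$.

Subsets and spans of controlled sets are controlled, and so are unions of at most $\cc$ controlled sets. A singleton $\{y\}$ is controlled by $\Q(x_0,y)\subseteq W^2$, because $(0,\varphi y)=(ax_0,ay)$ forces $a=0$. Suppose that some set is not controlled, and let $\lambda$ be the least size of such a set. Then $\cf(\lambda)>\cc$. Fix a subspace $Y$ of size $\lambda$ which is not controlled.

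\medskip\noindent\textbf{Step 1.} \emph{We have $\theta^{\aleph_0}<\lambda$ for every cardinal $\theta<\lambda$.}

Let $\nu$ be the least cardinal with $\nu^{\aleph_0}\ge\lambda$, and suppose that $\nu<\lambda$. Then $\nu>\cc$, and $\theta^{\aleph_0}<\nu$ for all $\theta<\nu$. Since $\nu^{\aleph_0}>\nu$, it follows that $\cf(\nu)=\omega$. Let $\langle\nu_n:n<\omega\rangle$ be an increasing sequence of infinite cardinals with limit $\nu$. The space $\prod_n\Q^{(\nu_n)}$ has dimension $\nu^{\aleph_0}\ge\lambda$. Hence there are linear maps $P_n:\cN Y\to\Q^{(\nu_n)}$ with $\bigcap_n\ker P_n=0$. Put
\[
Y_n=\{y\in Y:P_nay=0\text{ for all }a\in\cN\}.
\]
A complement $Y_n'$ of $Y_n$ in $Y$ has size at most $\nu_n^{\aleph_0}<\lambda$, so it is controlled. Take a system which controls all $Y_n'$ and contains $Y$ and all $Y_n$. Suppose that $\varphi$ respects it and kills $x_0$. Then $\varphi Y\subseteq\cN Y$, $\varphi Y_n'=0$, and $P_n\varphi Y_n\subseteq P_n(\cN Y_n)=0$. So $P_n\varphi Y=0$ for every $n$, and $\varphi Y=0$. This contradicts the choice of $Y$, and Step 1 is complete.

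\medskip
It follows that $\lambda^{\aleph_0}=\lambda$. By Lemma \ref{gen} we may enlarge $Y$ and assume that $Y=\Q C_1$, where $C_1$ is a cotorsion subgroup of $C$ of size $\lambda$. Put
\[
\cL=\{a\in\cN:|aY|<\lambda\},\qquad Y_*=\{y\in Y:\cL y=0\}.
\]
Then $\cL$ is a subspace of $\cN$, and $|\cL Y|<\lambda$ because $\cf(\lambda)>\omega$. The space $Y/Y_*$ embeds in a countable power of $\cL Y$. By Step 1, a complement of $Y_*$ in $Y$ is controlled. We shall reach a contradiction by showing that $Y_*$ is controlled. If $\cL=\cN$, the system $\{Y_*\}$ does this. So assume $\cL\ne\cN$.

\medskip\noindent\textbf{Step 2.} \emph{There are $w_i\in Y$, $i<\lambda$, such that $aw_i\ne aw_j$ whenever $i\ne j$ and $a\in\cN\setminus\cL$.}

For each $a\in\cN\setminus\cL$, let $a'\in\End(C)$ represent a nonzero multiple of $a$. We choose $c_i\in C_1$ by recursion and put $w_i=\bar c_i$. At stage $i$, Lemma \ref{gen} and Step 1 give a cotorsion subgroup $C_0\subseteq C$ of size less than $\lambda$ which contains all $a'c_j$ with $j<i$. The group $C/C_0$ is reduced. The map $C_1\to C/C_0$ induced by $a'$ is unbounded, since $|aY|=\lambda$. By Lemma \ref{baire}, there is $c_i$ such that every $a'c_i$ has infinite order modulo $C_0$. This $c_i$ is as required.

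\medskip\noindent\textbf{Step 3.} \emph{There are $z_\alpha\in Y$, $\alpha<\lambda$, such that the sum $\sum_\alpha\cN z_\alpha$ is direct and the annihilator of each $z_\alpha$ in $\cN$ is $\cL$.}

At stage $\alpha$, put $H=\cL Y+\sum_{\beta<\alpha}\cN z_\beta$, and let $P$ be a linear projection of $W$ onto $H$. Since $|H|<\lambda$, there are fewer than $\lambda$ functions $\cN\to H$. Hence there are $i\ne j$ with $Paw_i=Paw_j$ for all $a\in\cN$. Put $z_\alpha=w_i-w_j$. Then $\cN z_\alpha\cap H=0$, and in particular $\cL z_\alpha=0$. By Step 2, no element of $\cN\setminus\cL$ kills $z_\alpha$.

\medskip\noindent\textbf{Step 4.} \emph{The set $Y_*$ is controlled.}

The $z_\alpha$ form a basis of their span $Z$, and $(a+\cL)\otimes z\mapsto az$ identifies $(\cN/\cL)\otimes Z$ with $\cN Z$. Choose subspaces $Z_1,\dots,Z_s$ of $Z$ as in Fact \ref{rigid}. List $Y_*$ as $\{y_\alpha:\alpha<\lambda\}$, with repetitions allowed, and let $U\subseteq W^2$ be the span of the pairs $(z_\alpha,y_\alpha)$. Suppose that $\varphi$ kills $x_0$ and respects
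\[
\{Z,\ Z_1,\dots,Z_s,\ \Q(x_0,z_0),\ U\}.
\]
For each linear form $\ell$ on $\cN/\cL$, the map $(\ell\otimes1)\varphi$ is an endomorphism of $Z$ which leaves every $Z_k$ invariant. So it is a scalar, and the scalar is zero because $\varphi z_0=0$. Hence $\varphi Z=0$. For $\alpha<\lambda$ we now have
\[
(0,\varphi y_\alpha)=\varphi(z_\alpha,y_\alpha)=\sum_\beta(a_\beta z_\beta,a_\beta y_\beta)
\]
for some $a_\beta\in\cN$, almost all zero. By Step 3, every $a_\beta$ lies in $\cL$. Therefore $\varphi y_\alpha=0$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{testthm}]
Apply Lemma \ref{code}. In case (a) use the system of Proposition \ref{few}, and in case (b) use $\{\Q x:x\in W\}$.
\end{proof}

To obtain countable groups we need a countable test space. The following lemma is Corner's argument from \cite{C63}, carried out over $\K$.

\begin{lemma}\label{corner}
Assume that $\cN$ is countable. Suppose that $Y\subseteq C$ is countable, $C/\langle Y\rangle$ is divisible, and no nonzero element of $\Q\End(C)$ kills $\overline Y$. Then $\cN$ has a countable test space.
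\end{lemma}

\begin{proof}
By Lemma \ref{baire}, we may assume that $\overline Y$ contains an element $x_0$ which is killed by no nonzero member of $\cN$. Fix a $\K$-basis of $W$. There is a subfield $\K_0$, generated by countably many variables, such that the $\K_0$-span $W_0$ of the basis contains $\overline Y$ and $\cN\overline Y$. Choose distinct variables $\sigma_y,\tau_y\notin\K_0$ for $y\in\overline Y$. Let $X$ be spanned by $\overline Y$ and the elements $\sigma_yx_0+\tau_yy$. Since $C/\langle Y\rangle$ is divisible, $X+\overline C=W$.

Each element of $\cN X$ has the form
\[
w+\sum_{z\in\overline Y}(\sigma_za_zx_0+\tau_za_zz),\qquad w\in W_0,\ a_z\in\cN.
\]
Suppose $\varphi X\subseteq\cN X$, and fix $y\in\overline Y$. Write $\varphi x_0$, $\varphi y$ and $\varphi(\sigma_yx_0+\tau_yy)$ in this form, with operators $a_z$, $b_z$ and $c_z$ respectively. We compare coefficients in
\[
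\sigma_y\varphi x_0+\tau_y\varphi y=\varphi(\sigma_yx_0+\tau_yy).
\]
The monomials $\sigma_y\sigma_z$ give $a_zx_0=0$, so all $a_z=0$. The monomials $\tau_y\sigma_z$ then give $b_z=0$. Finally, $\sigma_y$ and $\tau_y$ give $\varphi x_0=c_yx_0$ and $\varphi y=c_yy$. The first of these equations determines $c_y$ independently of $y$. So $\varphi$ agrees on $\overline Y$ with an element of $\cN$, and hence equals it.
\end{proof}

\section{The ZFC construction of groups with a prescribed endomorphism ring}

In this section we prove Theorems \ref{hull} and \ref{main}. We begin with rings that are given inside the endomorphism ring of a cotorsion group.

\begin{lemma}\label{inside}
Let $C=\prod_pC_p$ be reduced cotorsion, and let $R\subseteq\End(C)$ be a subring.
\begin{enumerate}[(a)]
\item If $C=G^\bullet$ and $R=\End(G)$, then $\End(C)/R$ is torsion-free.
\item If $\End(C)/R$ is torsion-free, then every $C_p$ is a model of $R$.
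\item Suppose that $\End(C)/R$ is torsion-free and that $X$ is a test space for $\Q R$. Then $G=\{c\in C:\bar c\in(\Q R)X\}$ has cotorsion hull $C$, and $\End(G)=R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) holds because $C/G$ is torsion-free.

(b) The inclusion of $R$ in $\End(C)$ is bijective on elements killed by $p$, and injective modulo $p$. The factors $\End(C_q)$ with $q\ne p$ may be omitted, since $p$ is invertible in them.

(c) We have $C/G\cong\Q C/(\Q R)X$, which is torsion-free and divisible. Clearly $R\subseteq\End(G)$. Every $\varphi\in\End(G)$ maps $\Q G=(\Q R)X$ into itself, so $\bar\varphi\in\Q R$. Thus a nonzero integer multiple of $\varphi$ lies in $R$, and hence $\varphi\in R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hull}]
Combine Lemma \ref{inside}(a),(c) with Theorem \ref{testthm}(a).
\end{proof}

As an illustration, we recover the existence theorem of \cite{AGS1}.

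\begin{corollary}\label{ags}
Let $K$ be a reduced torsion group, and let $\lambda=\lambda^{\aleph_0}\ge|K|$ be infinite. There is a boundedly endo-rigid group $G$ of size $\lambda$ with $\tor(G)=K$.
\end{corollary}

\begin{proof}
Let $F$ be free of rank $\lambda$. Put $C=K^\bullet\oplus\widehat F$ and $R=\Z+\BEnd(C)$. If $m>0$ and $m\varphi-k$ is bounded, then the component $\widehat F\to\widehat F$ shows that $m$ divides $k$, and so $\varphi\in R$. Thus Theorem \ref{hull} applies. The resulting group satisfies $\lambda\le|G/2G|\le|G|\le|C|=\lambda$.
\end{proof}

Next we turn to abstract rings.

\begin{lemma}\label{lift}
Let $\rho:R\to E$ be a homomorphism of groups. Suppose that, for every $p\in S$, it induces a bijection $R[p]\to E[p]$ and an injection $R/pR\to E/pE$. If $m$ is an $S$-number and $\rho(r)=me$, then there is $r'\in R$ with $r=mr'$ and $\rho(r')=e$.
\end{lemma}

\begin{proof}
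It suffices to treat $m=p$. We have $r=pr_0$ for some $r_0$. Then $e-\rho(r_0)\in E[p]$ equals $\rho(t)$ for some $t\in R[p]$. Take $r'=r_0+t$.
\end{proof}

\begin{hypothesis}\label{hyp}
Let $R$ be a reduced ring, let $S\supseteq S(R)$ be a set of primes, and let $(C_p,\rho_p)$ be a model of $R$ for each $p\in S$. Put
\[
C=\prod_{p\in S}C_p,\qquad E=\End(C),\qquad\rho=(\rho_p)_p:R\to E.
\]
The ring $S^{-1}R$ is torsion-free, and we regard it as a subring of $\Q R$. Let $D$ be its largest divisible subgroup. This is an ideal of both $S^{-1}R$ and $\Q R$.
\end{hypothesis}

\begin{lemma}\label{pullback}
Assume Hypothesis \ref{hyp}.
\begin{enumerate}[(a)]
\item The map $r\mapsto(\bar r,\rho(r))$ is an isomorphism of $R$ onto
\[
\{(u,e)\in S^{-1}R\times E:\rho(u)=\bar e\}.
\]
\item The map $\rho:D\to\Q E$ is injective.
\item If $S=\bbP$, then $\rho:R\to E$ is injective with torsion-free cokernel.
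\end{enumerate}
\end{lemma}

\begin{proof}
The map $\rho$ satisfies the assumptions of Lemma \ref{lift}. In particular it is injective on $\tor(R)$, which gives injectivity in (a). Suppose $\rho(u)=\bar e$. The orders of torsion elements of $E$ are $S$-numbers. So we can write $u=\bar r/m$, where $m$ is an $S$-number and $\rho(r)=me$. Lemma \ref{lift} gives a preimage of $(u,e)$.

The kernel $D_0$ of the map in (b) is divisible. By (a), $D_0\times0$ embeds in the reduced group $R$, so $D_0=0$. If $S=\bbP$, then $D=\Q R$, and (c) follows from (a), (b) and Lemma \ref{lift}.
\end{proof}

For the primes outside $S$ we need the Dugas--G\"obel theorem with an additional freeness property. This property is implicit in the black box construction of \cite{CG}. We include a short proof, using twofold branches as in \cite{AGS1}.

\begin{proposition}\label{free}
Let $A\ne0$ be a cotorsion-free ring and $\kappa$ a cardinal. There is a reduced torsion-free $A$-module $M$ such that $\End(M)=A$ and $\Q M$ is a free $\Q A$-module of rank at least $\kappa$.
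\end{proposition}

\begin{proof}
Put $\mu=(|A|+\kappa)^{\aleph_0}$ and $\lambda=\mu^+$. Let $B$ be the free $A$-module with basis elements $e_\nu$, where $\nu$ ranges over the finite sequences of ordinals below $\lambda$. Elements of the $\Z$-adic completion $\Bh$ have countable support and coordinates in $\widehat A$. For $\gamma<\lambda$, let $P_\gamma$ be the projection of $\Bh$ onto the coordinates $\nu$ with all entries below $\gamma$, and let $\Bh_\gamma$ be its image. Then $|\Bh_\gamma|\le\mu$ and $\Bh=\bigcup_\gamma\Bh_\gamma$.

Choose pairwise disjoint stationary subsets $\Sigma_*$ and $\Sigma_x$, $x\in\Bh$, of $\{\delta<\lambda:\cf(\delta)=\omega\}$. After removing initial segments, we may assume that $x\in\Bh_\gamma$ for some $\gamma<\min\Sigma_x$. A \emph{ladder} is a strictly increasing sequence $\eta=(\alpha_0,\beta_0,\alpha_1,\beta_1,\dots)$ whose supremum lies in one of these sets. Put
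\[
\nu_n(\eta)=(\alpha_0,\beta_0,\dots,\alpha_{n-1},\beta_{n-1},\alpha_n),\qquad
\nu'_n(\eta)=(\alpha_0,\beta_0,\dots,\alpha_{n-1},\beta_{n-1},\beta_n),
\]
and
\[
g_\eta=x_\eta+\sum_{n<\omega}n!\,(e_{\nu_n(\eta)}-e_{\nu'_n(\eta)}),
\]
where $x_\eta=x$ if $\sup\eta\in\Sigma_x$, and $x_\eta=0$ if $\sup\eta\in\Sigma_*$. Two different ladders share only finitely many of these finite sequences. This gives the following.

\begin{itemize}
\item[$(\dagger)$] Let $y=b+\sum_\zeta a_\zeta g_\zeta$ be a finite sum, with $b\in B$ and $a_\zeta\in A$. Let $\eta$ be a ladder such that $\sup\zeta\le\sup\eta$ whenever $a_\zeta\ne0$. Then the coordinate of $y$ at $\nu_n(\eta)$ is $n!\,a_\eta$ for all large $n$.
\end{itemize}
Hence the $e_\nu$ and the $g_\eta$ are independent over $A$. Moreover, if almost all sequences in the support of $y$ lie below $\delta$, then $a_\zeta=0$ whenever $\sup\zeta>\delta$.

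Let $M$ be the pure closure in $\Bh$ of $B+\sum\{Ag_\eta:\sup\eta\notin\Sigma_*\}$. It is a reduced torsion-free $A$-module, and $\Q M$ is free over $\Q A$ on $\lambda$ generators.

\medskip\noindent\textbf{Claim 1.} \emph{If $\Zh y\subseteq M$, then $y=0$.}

Suppose first that $y\in B$. By $(\dagger)$, elements of $M$ with finite support lie in $B$. So $\Zh a\subseteq A$ for each coordinate $a$ of $y$. Since $A$ is cotorsion-free, $y=0$.

Suppose that $y\notin B$. Passing to a multiple, write $y$ as in $(\dagger)$, and choose $\eta$ with $a_\eta\ne0$ and $\delta=\sup\eta$ maximal. For $\pi\in\Zh$, write $m\pi y=b'+\sum a'_\zeta g_\zeta$ with $m>0$. The support shows that $a'_\zeta=0$ for $\sup\zeta>\delta$. By $(\dagger)$ we get $m\pi a_\eta=a'_\eta$, and so $\pi a_\eta\in A$. Thus $0\ne\Zh a_\eta\subseteq A$, a contradiction.

\medskip
Let $\varphi\in\End(M)$, and extend it to $\Bh$.

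\medskip\noindent\textbf{Claim 2.} \emph{For every $x\in\Bh$ there is $m>0$ with $m\varphi x\in M+Ax$.}

Since $|\Bh_{\gamma'}|<\lambda$ for all $\gamma'<\lambda$, there is a club of ordinals $\gamma$ with the following two properties. First, $\varphi e_\nu\in\Bh_\gamma$ whenever $\nu$ lies below $\gamma$. Second, if $\nu$ lies below $\gamma$ and $\gamma'<\gamma$, then there are $\gamma'<\alpha<\beta<\gamma$ with
\[
P_{\gamma'}\varphi e_{\nu^\frown\alpha}=P_{\gamma'}\varphi e_{\nu^\frown\beta}.
\]
Choose $\gamma_0<\gamma_1<\cdots$ in this club, with $x,\varphi x\in\Bh_{\gamma_0}$ and with limit $\delta\in\Sigma_x$. By recursion we find a ladder $\eta$ with $\gamma_n<\alpha_n<\beta_n<\gamma_{n+1}$ such that the elements $d_n=\varphi(e_{\nu_n(\eta)}-e_{\nu'_n(\eta)})$ satisfy
\[
d_n\in M\cap\Bh_{\gamma_{n+1}},\qquad P_{\gamma_n}d_n=0.
\]
As $\varphi g_\eta\in M$, for some $m>0$ we have
\[
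m\varphi x+m\sum_{n<\omega}n!\,d_n=b+\sum_\zeta a_\zeta g_\zeta,
\]
with $b\in B$ and finitely many $g_\zeta\in M$. The left side is supported below $\delta$, so only ladders with $\sup\zeta\le\delta$ occur. Apply $P_{\gamma_k}$ for a large $k$. The left side becomes $m\varphi x+m\sum_{n<k}n!\,d_n$. On the right, $g_\zeta$ is fixed if $\sup\zeta<\delta$, and it is sent into $x+B$ if $\sup\zeta=\delta$. The claim follows.

\medskip
So $\varphi$ induces a map on the $\Q A$-module $Z=\Q\Bh/\Q M$ with $\varphi z\in(\Q A)z$ for all $z$. The $g_\eta$ with $\sup\eta\in\Sigma_*$ give $\lambda$ independent elements of $Z$. Fix one of them, $z_0$, and write $\varphi z_0=az_0$ with $a\in\Q A$. Given $z\in Z$, choose another one, $z_1$, such that $(\Q A)z_1$ meets $(\Q A)z+(\Q A)z_0$ trivially. This is possible because the latter module has size at most $\mu$. Applying $\varphi$ to $z_0+z_1$ gives $\varphi z_1=az_1$. Applying it to $z+z_1$ then gives $\varphi z=az$.

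Write $a=a_0/m$ with $a_0\in A$. The $\Zh$-linear map $m\varphi-a_0$ sends $\Bh$ into $M$, so it is zero by Claim 1. Evaluating at a basis element gives $a_0\in mA$. Hence $\varphi\in A$.
\end{proof}

We can now put the two parts together.

\begin{proposition}\label{glue}
Assume Hypothesis \ref{hyp}. If $A=S^{-1}R/D$ is cotorsion-free and $\rho(D)$ has a test space, then $R$ is an endomorphism ring.
\end{proposition}

\begin{proof}
Put $W=\Q C$, and let $X$ be a test space for $\rho(D)$. Put
\[
P=\rho(\Q R)X,\qquad H=\rho(D)X=\rho(D)P.
\]
Then $P/H$ is a module over $\Q R/D=\Q A$. By Proposition \ref{free}, there is a reduced torsion-free $A$-module $M$ with $\End(M)=A$, together with a $\Q A$-epimorphism $f:\Q M\to P/H$. (If $A=0$, then $P=H$, and we take $M=0$.) Consider the $S^{-1}R$-module
\[
L=\{(y,v)\in M\oplus P:f(y)=v+H\},
\]
and let $\iota:L\to W$ be the second projection. The first projection maps $L$ onto $M$. Its kernel $H'=0\oplus H$ is the largest divisible subgroup of $L$, and $\iota$ is injective on $H'$. Our group is the $R$-module
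\[
G=\{(l,c)\in L\oplus C:\iota(l)=\bar c\}.
\]

We first show that $L$ and $C$ can be recovered from $G$. Since $f$ is onto, $P/\iota L$ is torsion. It is a module over $S^{-1}\Z$, so its elements have orders prime to $S$. On the other hand, the elements of $W/\overline C$ have $S$-numbers as orders. As $P+\overline C=W$, the group $W/(\iota L+\overline C)$ is a quotient of both groups. Hence $\iota L+\overline C=W$.

Consequently the projection $G\to C$ has kernel $\ker\iota$ and cokernel $W/\iota L$, both of which are $S^{-1}\Z$-modules. For any $S^{-1}\Z$-module $Z$ and any $p\in S$, we have
\[
\Hom(Z,C_p)=0=\Ext(Z,C_p).
\]
Indeed, the first group is both reduced and divisible. The second vanishes because $C_p$ is cotorsion and all primes occurring in $\tor(Z)$ are invertible on $C_p$. It follows that composition with the projection is a bijection $\End(C)\to\Hom(G,C)$.

The projection $G\to L$ has kernel $\tor(C)$, and its cokernel embeds in $W/\overline C$. So it identifies $S^{-1}G$ with $L$. We conclude that for every $\varphi\in\End(G)$ there are unique $\varphi_L\in\End(L)$ and $\varphi_C\in E$ with
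\[
\varphi(l,c)=(\varphi_Ll,\varphi_Cc),
\]
and that $\iota\varphi_L=\varphi_C\iota$.

Now $\varphi_L$ preserves $H'$. It acts on $L/H'=M$ as an element $u\in S^{-1}R$, so $(\varphi_L-u)L\subseteq H'$. Thus $\bar\varphi_C-\rho(u)$ maps $\iota L$, and hence $P$, into $H=\rho(D)X$. Since $X\subseteq P$ is a test space, $\bar\varphi_C=\rho(u+d)$ for some $d\in D$. The map $\varphi_L-(u+d)$ has image in $H'\cap\ker\iota=0$. By Lemma \ref{pullback}(a), there is $r\in R$ with $\bar r=u+d$ and $\rho(r)=\varphi_C$. Therefore $\varphi$ is multiplication by $r$.

Finally, suppose that $rG=0$. By uniqueness, $rL=0$ and $\rho(r)=0$. Then $rM=0$, so $\bar r\in D$. Lemma \ref{pullback}(b),(a) gives $r=0$. Hence $\End(G)\cong R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $R=\End(G)$. As $R$ is reduced, $G$ has no summand $\Q$. A summand $\Z(p^\infty)$ would give a copy of $\Zh_p$ in $R$, and hence an uncountable cotorsion subgroup $\Zh_p$ or $\Q\Zh_p$ of $S^{-1}R$. So $G$ is reduced, and Lemma \ref{inside}(a),(b) provides the models.

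Conversely, choose models at the primes in $S$, so that Hypothesis \ref{hyp} holds. The divisible group $D$ is cotorsion, hence countable. By Theorem \ref{testthm}(a), $\rho(D)$ has a test space. The group $A=S^{-1}R/D$ is reduced and torsion-free, and is isomorphic to a summand of $S^{-1}R$. By Fact \ref{cot}(c), a nonzero cotorsion subgroup of $A$ would contain some $\Zh_p$, contrary to the assumption. So Proposition \ref{glue} applies.
\end{proof}

In countable rank, the principle can be stated without mentioning models. Let $R^{(p)}$ be the quotient of $\Z_{(p)}\otimes R$ by its largest divisible subgroup.

\begin{corollary}
A reduced ring $R$ of countable rank is an endomorphism ring if and only if every $R^{(p)}$ is an endomorphism ring.
\end{corollary}

\begin{proof}
The divisible part of $\Z_{(p)}\otimes R$ is torsion-free, because $\Gamma_p(R)$ is reduced. Hence $R[p]\cong R^{(p)}[p]$ and $R/pR\cong R^{(p)}/pR^{(p)}$. Every homomorphism $R\to\End(C_p)$ factors through $R^{(p)}$. So the two rings have the same models at $p$. Apply Theorem \ref{main} to $R$ and to each $R^{(p)}$.
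\end{proof}

\section{Countable rings and the limits of the local-global principle}

We first make Definition \ref{model} explicit for small rings.

\begin{lemma}\label{triangle}
Suppose that $p\in S(R)$ and $|R[p]|<\cc$. Then every model of $R$ at $p$ is generated over $\Zh_p$ by finitely many, and at most $\dim_{\F_p}R[p]$, elements. A model exists if and only if $R$ has the form $(\triangle_p)$.
\end{lemma}

\begin{proof}
Let $(C_p,\rho_p)$ be a model. Then $R[p]\cong\Hom(C_p/pC_p,C_p[p])$. So $C_p[p]\ne0$, and $C_p/pC_p$ is finite of dimension at most $\dim_{\F_p}R[p]$. Lemma \ref{gen} gives the first assertion. Write $C_p=T\oplus L$, with $T\ne0$ finite and $L\cong\Zh_p^{\,d}$. Then
\[
\End(C_p)=\begin{pmatrix}\End(T)&\Hom(L,T)\\0&\End(L)\end{pmatrix},
\]
and the torsion subgroup of this ring is its top row. The map $\rho_p$ is injective on the ideal $\Gamma_p(R)$, and by Lemma \ref{lift} it maps this ideal onto the top row.

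Let $e\in\Gamma_p(R)$ correspond to the projection onto $T$. Then $e^2=e$, $eR=\Gamma_p(R)$ and $(1-e)Re=0$. The ring $R'=(1-e)R(1-e)$ has no $p$-torsion and acts on $L$. The Peirce decomposition with respect to $e$ has the displayed form $(\triangle_p)$. Injectivity of $\rho_p$ modulo $p$ says exactly that $R'/pR'$ embeds in $\End(L)/p\End(L)=\End(L/pL)$.

Conversely, if $R$ has the form $(\triangle_p)$, the same description of $\End(T\oplus L)$ shows that $T\oplus L$ is a model.
\end{proof}

\begin{proof}[Proof of Theorem \ref{countable}]
The first assertion follows from Theorem \ref{main} and Lemma \ref{triangle}.

Suppose that $R=\End(G)$ with $G=\{g_n:n<\omega\}$, and that the dimensions $\dim_{\F_p}R[p]$ are unbounded. We have seen that $G$ is reduced. For $p\in S(R)$ the model $(G^\bullet)_p$ is finitely generated, so $\dim G[p]\le\dim G/pG$, and hence $\dim R[p]\le(\dim G/pG)^2$. Choose distinct $p_n\in S(R)$ with $\dim G/p_nG>n+1$. There are nonzero homomorphisms $\varphi_n:G\to G[p_n]$ which kill $g_0,\dots,g_n$. The sums $\sum_{n\in I}\varphi_n$, for $I\subseteq\omega$, are $\cc$ distinct endomorphisms, a contradiction.

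Conversely, suppose that $R$ has models $C_p$ for $p\in S(R)$, and that the dimensions are bounded. By Lemma \ref{triangle}, $C'=\prod_{p\in S(R)}C_p$ is generated over $\Zh$ by a finite set $Y'$. For $q\notin S(R)$, let $C_q$ be the $q$-adic completion of $R$, on which $R$ acts by left multiplication. It is torsion-free, and evaluation at $1$ shows that it is a model. Let $Y''$ be the diagonal image of $R$ in $C''=\prod_{q\notin S(R)}C_q$.

Put $C=C'\oplus C''$ and $Y=Y'\cup Y''$. Then $C/\langle Y\rangle$ is divisible. An endomorphism of $C$ which maps $Y$ into $\tor(C)$ is bounded on $C'$ and zero on $C''$. By Lemma \ref{pullback}(c), $R$ is a subring of $\End(C)$ with torsion-free quotient. By Lemma \ref{corner}, $\Q R$ has a countable test space. Since $\tor(C)$ is countable, the group given by Lemma \ref{inside}(c) is countable.
\end{proof}

\begin{example}
(1) A countable reduced commutative ring $R$ is an endomorphism ring if and only if, for each $p\in S(R)$, it has the form $\Z/p^k\Z\times R'$ with $pR'=R'$. Indeed, commutativity in $(\triangle_p)$ forces $T$ to be cyclic and $L$ to be zero.

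(2) Let $R$ be the preimage of $\Q$ under the map from $\prod_pM_p(\F_p)$ to its quotient by $\bigoplus_pM_p(\F_p)$. This is a countable endomorphism ring, but every group realizing it is uncountable.

(3) Let $R'=\Z[\sqrt p]$, let $V$ be a faithful $R'/pR'$-module of dimension three over $\F_p$, and put
\[
R=\begin{pmatrix}\F_p&\Hom(V,\F_p)\\0&R'\end{pmatrix}.
\]
Then $R$ is not an endomorphism ring. In a presentation $(\triangle_p)$, the group $T$ would be elementary of some dimension $t$, with $t(t+d)=4$. The number $d$ would be positive and even, because $L$ is a nonzero module over $\Zh_p[\sqrt p]$. This is impossible.
\end{example}

Beyond the countable case there is one more necessary condition.

\begin{lemma}\label{refl}
Let $G$ be reduced, $R=\End(G)$ and $S=S(R)$. With the models $C_p=(G^\bullet)_p$ in Hypothesis \ref{hyp}, the space $\rho(D)$ is reflexive.
\end{lemma}

\begin{proof}
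Write $G^\bullet=C\oplus C'$, where $C'=\prod_{q\notin S}(G^\bullet)_q$. A reduced group with $q$-torsion has a nonzero cyclic $q$-group as a summand. So $G$ has no $q$-torsion for $q\notin S$, and $C'$ is torsion-free. Let $N=\{r\in R:\bar r\in D\}$. Each $r\in N$ is divisible by all powers of each $q\notin S$. Hence $NC'=0$.

It suffices to consider $\varphi\in\End(C)$ with $\varphi x\in\rho(D)x$ for all $x\in\Q C$. Extend $\varphi$ by zero on $C'$. For $g=(c,c')\in G$, there are $m>0$ and $r\in N$ with $m\varphi c=rc$. Then $m\varphi g=rg\in G$, and so $\varphi g\in G$. Thus $\varphi\in R$. The same argument applies to $\varphi/k$ for every positive integer $k$ prime to $S$. Therefore the image of $\varphi$ in $S^{-1}R$ is divisible by all positive integers, and lies in $D$.
\end{proof}

\begin{theorem}\label{small}
Let $R$ be a reduced ring of cardinality less than $\cc$, and let $S=S(R)$. Then $R$ is an endomorphism ring if and only if it has models at the primes in $S$ for which $\rho(D)$ is reflexive. If $|R|<\covM$, reflexivity holds for every choice of models.
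\end{theorem}

\begin{proof}
Since $R$ contains neither $\Q$ nor any $\Zh_p$, a group realizing $R$ is reduced. So necessity follows from Lemmas \ref{inside} and \ref{refl}.

Conversely, the models are finitely generated by Lemma \ref{triangle}, and so $|C|\le\cc$. By Theorem \ref{testthm}(b), $\rho(D)$ has a test space. The ring $S^{-1}R/D$ is reduced, torsion-free and of size less than $\cc$, hence cotorsion-free. Proposition \ref{glue} applies.

Finally, suppose that $|R|<\covM$ and $\varphi\in\Q E\setminus\rho(D)$. Apply Lemma \ref{baire} to endomorphisms representing nonzero multiples of the operators $\varphi-a$, $a\in\rho(D)$. We obtain $x$ with $\varphi x\notin\rho(D)x$.
\end{proof}

For the counterexamples we use rings which leave no choice of models.

\begin{lemma}\label{unique}
For each prime $p$, let $V_p\ne0$ be a vector space over $\F_p$. Put $C=\prod_pV_p$. Let $\cA$ be a unital $\Q$-subalgebra of
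\[
\Q\End(C)=\prod_p\End(V_p)\Big/\bigoplus_p\End(V_p),
\]
and let $R$ be its preimage in $\End(C)$. Then $R$ is reduced and has a model at every prime. If $R$ is an endomorphism ring, then $\cA$ is reflexive.
\end{lemma}

\begin{proof}
The first assertion follows from Lemma \ref{inside}(b). Suppose that $R=\End(G)$. The identity $e_p$ of $\End(V_p)$ is a central idempotent of $R$. The group $e_pG$ is killed by $p$, and $p$ is invertible on $(1-e_p)G$. So $G$ has no summand $\Z(p^\infty)$. As $R$ is reduced, $G$ is reduced, and $(G^\bullet)_p=e_pG$.

Let $f\in\End(V_p)$ be an idempotent of rank one. Then $\End(fG)=\F_p$, so $fG$ has order $p$. We obtain isomorphisms of left $R$-modules
\[
e_pG\cong\Hom(fG,G)\cong Rf\cong V_p.
\]
Hence $G^\bullet\cong C$ over $R$. Here $S(R)=\bbP$ and $\rho(D)=\cA$, so Lemma \ref{refl} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
In Lemma \ref{unique}, take $V_p=\F_p\oplus U_p$. A sequence of linear forms $\ell_p:U_p\to\F_p$ defines the operator $(t_p,u_p)_p\mapsto(\ell_p(u_p),0)_p$ on $C$. The classes of these operators form a $\K$-subspace $\cJ$ of $\Q\End(C)$ with $\cJ^2=0$. In each case we find a $\Q$-subspace $\cL\subseteq\cJ$ and $\ell\in\cJ\setminus\cL$ such that $\ell x\in\cL x$ for all $x\in\Q C$. Then $\cA=\Q+\cL$ is a subalgebra which is not reflexive, and its preimage $R$ is not an endomorphism ring.

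(a) Let $U_p=\F_p^{(\omega_1)}$. Let $\ell$ be given by the sum of all coordinates, and for $\alpha<\omega_1$ let $\ell^\alpha$ be given by the sum of the coordinates below $\alpha$. Let $\cL$ be the span of the $\ell^\alpha$. Each element of $\cL$ ignores all sufficiently high coordinates, so $\ell\notin\cL$. Each $c\in C$ involves only countably many coordinates, so $\ell\bar c=\ell^\alpha\bar c$ for some $\alpha$. The ring $R$ has rank $\aleph_1$.

(b) The positive assertion follows from Theorem \ref{small} and Lemma \ref{triangle}. For the negative one, we cover $C$ by means of slaloms, in the manner of Elekes and Stepr\=ans \cite{ES}. Let $p_n$, $n<\omega$, list the primes, and let $U_{p_n}$ have dimension $2^n+1$. Put $\kappa=\cofN\le\cc$. By Bartoszy\'nski's theorem \cite[Theorem 2.3.9]{BJ}, there are sequences $\sigma_\alpha$, $\alpha<\kappa$, with $\sigma_\alpha(n)\subseteq U_{p_n}$ and $|\sigma_\alpha(n)|\le2^n$, such that for every $(u_n)\in\prod_nU_{p_n}$ there is $\alpha$ with $u_n\in\sigma_\alpha(n)$ for almost all $n$.

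Let $\psi_\alpha\in\cJ$ be given by nonzero linear forms vanishing on the sets $\sigma_\alpha(n)$. Then $\psi_\alpha\ne0$, and every $x\in\Q C$ is killed by some $\psi_\alpha$. Fix $0\ne\ell\in\cJ$. Each $\K\psi_\alpha$ has dimension $\cc$ over $\Q$. So, multiplying the $\psi_\alpha$ recursively by nonzero elements of $\K$, we can make $\ell$ and the $\psi_\alpha$ linearly independent over $\Q$. The span $\cL$ of the operators $\ell+\psi_\alpha$ is as required. The ring $R$ has cardinality $\kappa$, and it satisfies every $(\triangle_p)$ by Lemma \ref{triangle}.

Under Martin's axiom with $\neg\mathrm{CH}$ we have $\covM>\aleph_1$. In the iterated Sacks model we have $\cofN=\aleph_1<\cc$; see \cite{BJ}. This proves the independence statement.
\end{proof}

\section{Rings that are not reduced}

Let $R$ be a reduced ring and $V$ a left $\Q R$-module of finite dimension over $\Q$. We call the pair $(R,V)$ \emph{realizable} if there are a reduced group $G$ and an isomorphism $R\cong\End(G)$ under which $V\cong\Q G$.

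\begin{lemma}\label{split}
A ring $\Lambda$ of rank less than $\cc$ which is not reduced is an endomorphism ring if and only if
\[
\Lambda\cong\begin{pmatrix}M_n(\Q)&\Hom(V,\Q^n)\\0&R\end{pmatrix}
\]
for some $1\le n<\omega$ and some realizable pair $(R,V)$.
\end{lemma}

\begin{proof}
If $G$ realizes $(R,V)$, the displayed ring is $\End(\Q^n\oplus G)$. Conversely, let $\Lambda=\End(G_0)$. Since $\Zh_p$ has rank $\cc$, the group $G_0$ has no summand $\Z(p^\infty)$. It is not reduced, so it has a summand $\Q$. Then $\Hom(G_0,\Q)$ embeds in $\Lambda$, which forces $G_0$ to have finite rank. Thus $G_0=\Q^n\oplus G$ with $G$ reduced of finite rank.
\end{proof}

The data can be read off from $\Lambda$. If $I$ is its largest divisible subgroup and $J=\{x\in I:xI=0\}$, then $R=\Lambda/I$, $M_n(\Q)=I/J$, and $J\cong\Hom(V,\Q)^n$ as right $R$-modules. It remains to decide which pairs are realizable. For $V=\Q R$, sufficient conditions are due to Zassenhaus \cite{Z} and Butler \cite{Bu}. Our criterion is in the tradition of the description of finite rank groups by $p$-adic matrices \cite[\S93]{F}.

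Fix a subgroup $F\subseteq V$ generated by a basis, and put $F_p=\Z_{(p)}F$ and $\Q_p=\Q\Zh_p$. Let $\cA$ be the image of $\Q R$ in $\End(V)$. Fix $r_1,\dots,r_k\in R$ which map $F$ into itself and whose images span $\cA$.

\begin{definition}
A \emph{marked model at $p$} is a model $(C_p,\rho_p)$ with a homomorphism $j_p:F_p\to C_p$ such that the induced map $\Q_p\otimes V\to\Q C_p$ is surjective and $R$-linear. We denote the kernel of this map by $K_p$.
\begin{enumerate}[(1)]
\item The marked model is \emph{good} if $\rho_p(r_i)j_p=j_pr_i$ for all $i$, and no nonzero endomorphism of $C_p$ kills $j_pF$.
\item A map $\alpha\in\End(V)$ \emph{lifts} to the marked model if $\alpha F_p\subseteq F_p$ and $\varphi j_p=j_p\alpha$ for some $\varphi\in\End(C_p)$.
\end{enumerate}
\end{definition}

In a marked model, $C_p/\Zh_pj_pF$ is reduced and torsion, hence bounded by Lemma \ref{baire}. So $C_p$ is the direct sum of a bounded group and a free $\Zh_p$-module of finite rank.

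\begin{theorem}\label{finite}
Let $R$ be reduced of rank less than $\cc$. The pair $(R,V)$ is realizable if and only if the following hold.
\begin{enumerate}[(a)]
\item The $\Q R$-module $V$ is faithful.
\item There is a marked model at every prime, and a good one at almost every prime.
\item One can choose marked models at finitely many distinct primes $p_1,\dots,p_s$ with the following property. If $\alpha\in\End(V)\setminus\cA$ leaves $K_{p_1},\dots,K_{p_s}$ invariant, then at infinitely many primes there is a good marked model to which $\alpha$ does not lift.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose first that a marked model has been chosen at every prime, and that almost all of them are good. Put $C=\prod_pC_p$, and let $j:F\to C$ and $J:V\to\Q C$ be the induced maps. Let $\cB$ be the set of $\alpha\in\End(V)$ which leave every $K_p$ invariant and lift to almost all of the chosen models.

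\medskip\noindent\textbf{Claim.} \emph{We have $\alpha\in\cB$ if and only if $\varphi J=J\alpha$ for some $\varphi\in\Q\End(C)$. Such a $\varphi$ is unique.}

If $\varphi J=J\alpha$, then there are $m>0$ and $\varphi_0\in\End(C)$ with $m\alpha F\subseteq F$ and $\varphi_0j=j(m\alpha)$, because $F$ is finitely generated. So $\alpha$ leaves every $K_p$ invariant, and it lifts whenever $p\nmid m$. Conversely, let $\alpha\in\cB$. At any prime, $\alpha$ induces a $\Q_p$-linear map of $\Q C_p$. A multiple of this map comes from an endomorphism of the free summand of $C_p$. After a further multiplication by the exponent of $\tor(C_p)$, we see that a positive multiple of $\alpha$ lifts. Since only finitely many primes need this correction, some $m\alpha$ lifts at all primes. The product of the lifts, divided by $m$, is the required $\varphi$. Finally, if an endomorphism of $C$ kills $jF$, then almost all its components are zero and the others are bounded. This gives uniqueness.

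\medskip\noindent\emph{Sufficiency.} Let $\Delta$ be the countable set of $\alpha\in\End(V)$ which fail to lift to some good marked model at infinitely many primes. Assign to the elements of $\Delta$ pairwise disjoint infinite sets of such primes, avoiding $p_1,\dots,p_s$. At these primes choose good marked models which witness the failure. At $p_1,\dots,p_s$ use the models from (c). At all other primes choose any marked model, good if possible. By (c), we have $\cB\subseteq\cA$.

By Lemma \ref{pullback}(c), we may regard $R$ as a subring of $\End(C)$ with torsion-free quotient. Each map $\rho_p(r_i)j_p-j_pr_i$ has torsion image, and it is zero for almost all $p$. By (a), the $r_i$ span $\Q R$. Hence $J$ is $\Q R$-linear.

If $\varphi JV\subseteq JV$, then $\varphi J=J\alpha$ for some $\alpha\in\End(V)$. By the Claim, $\alpha$ is the action of some $r\in\Q R$, and $\varphi=r$. Taking $\varphi=0$ shows that $J\alpha=0$ implies $\alpha=0$. So $J$ is injective. Moreover, the map
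\[
V/F=\bigoplus_p(\Q_p\otimes V)/(\Zh_p\otimes F)\longrightarrow\bigoplus_p\Q C_p/\overline{C_p}=\Q C/\overline C
\]
is onto. Thus $JV$ is a test space for $\Q R$. Lemma \ref{inside}(c) gives a reduced group $G$ with $\End(G)=R$ and $\Q G=JV\cong V$.

\medskip\noindent\emph{Necessity.} Let $R=\End(G)$ and $V=\Q G$, with $G$ reduced. Rescaling the last identification, we may assume $F\subseteq\overline G$. Choose a lift $j:F\to G$ of this inclusion. Let $C=G^\bullet=\prod_pC_p$, and let $j_p:F_p\to C_p$ be induced by $j$. Each $C_p$ is a model, and $\Q_p\otimes V\to\Q C_p$ is $R$-linear. Put
\[
\Pi_p=\{\varphi\in\End(C_p):\varphi j_p=0\}.
\]
This is a $p$-adic cotorsion group. Since $G/jF$ is torsion, each element of $\prod_p\Pi_p$ maps $G$ into $\tor(G)$, and so belongs to $R$. As $R$ has rank less than $\cc$, every $\Pi_p$ is torsion, hence bounded, and almost every $\Pi_p$ is zero.

Let $p^e\Pi_p=0$ and $d=\dim V$. If $\tor(C_p)$ were unbounded, $C_p$ would have a summand which is a direct sum of $d+1$ cyclic groups of orders greater than $p^e$. So it would map onto $(\Z/p^{e+1}\Z)^{d+1}$. As $F$ has $d$ generators, $C_p/j_pF$ would map onto $\Z/p^{e+1}\Z$, which embeds in $C_p$. This contradicts $p^e\Pi_p=0$.

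Hence $C_p=\tor(C_p)\oplus L$ for some $L$. The group $L/pL$ is an image of the finite group $\overline G/p\overline G$. By Lemma \ref{gen}, $L$ is generated over $\Zh_p$ by the images of finitely many elements of $G$. So $\Q_p\otimes V\to\Q C_p$ is onto, and we have a marked model at every prime. The maps $r_ij-jr_i:F\to\tor(G)$ have finite image. Therefore almost all these models are good, which proves (b).

Uniqueness in the Claim gives (a). Since $G=\{c\in C:\bar c\in JV\}$, the Claim also gives $\cB=\cA$. The conditions $\alpha K_p\subseteq K_p$ define subspaces of the finite-dimensional space $\End(V)$, so finitely many of them imply the rest. The marked models at the corresponding primes satisfy (c).
\end{proof}

Condition (c) does not follow from the other two.

\begin{example}
Let $V=\Q^2\oplus\Q^2$, and let
\[
R=\left\{\begin{pmatrix}kI&u\\0&kI\end{pmatrix}:k\in\Z,\ u\in M_2(\Z),\ \operatorname{tr}u=0\right\}.
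\]
Since $R$ is pure in $M_4(\Z)$, conditions (a) and (b) hold with $F=\Z^4$ and $C_p=\Zh_p^{\,4}$. A reduced group realizing $(R,V)$ would be torsion-free, and so an $R$-submodule of $V$. For every $x\in\Q^2$ we have
\[
\{ux:u\in M_2(\Z),\ \operatorname{tr}u=0\}=M_2(\Z)x,
\]
as one sees by reducing to $x=(1,0)$ with $\mathrm{SL}_2(\Z)$ and a scalar. Thus every $R$-submodule of $V$ is also invariant under the displayed matrices without the trace condition. Hence $(R,V)$ is not realizable.
\end{example}

Problem \ref{baer} remains open for general rings of uncountable rank. In Theorem \ref{small}, reflexivity is the only obstruction besides the local ones, and it also accounts for both examples in Theorem \ref{sharp}. This suggests the next case to consider.

\begin{problem}
Does the criterion of Theorem \ref{small} hold for all reduced rings of rank less than $2^{\aleph_0}$, whatever the size of their torsion part?
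\end{problem}

\begin{thebibliography}{99}

\bibitem{AGS1} M. Asgharzadeh, M. Golshani and S. Shelah, \emph{Co-Hopfian and boundedly endo-rigid mixed abelian groups}, arXiv:2210.17210.

\bibitem{AGS2} M. Asgharzadeh, M. Golshani and S. Shelah, \emph{Representing a ring as the endomorphism ring of an abelian group}, arXiv:2609.06577.

\bibitem{BJ} T. Bartoszy\'nski and H. Judah, \emph{Set Theory: On the Structure of the Real Line}, A K Peters, 1995.

\bibitem{Bu} M. C. R. Butler, \emph{On locally free torsion-free rings of finite rank}, J. London Math. Soc. \textbf{43} (1968), 297--300.

\bibitem{C63} A. L. S. Corner, \emph{Every countable reduced torsion-free ring is an endomorphism ring}, Proc. London Math. Soc. (3) \textbf{13} (1963), 687--710.

\bibitem{C89} A. L. S. Corner, \emph{Fully rigid systems of modules}, Rend. Sem. Mat. Univ. Padova \textbf{82} (1989), 55--66.

\bibitem{CG} A. L. S. Corner and R. G\"obel, \emph{Prescribing endomorphism algebras, a unified treatment}, Proc. London Math. Soc. (3) \textbf{50} (1985), 447--479.

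\bibitem{DG} M. Dugas and R. G\"obel, \emph{Every cotorsion-free algebra is an endomorphism algebra}, Math. Z. \textbf{181} (1982), 451--470.

\bibitem{ES} M. Elekes and J. Stepr\=ans, \emph{Less than $2^\omega$ many translates of a compact nullset may cover the real line}, Fund. Math. \textbf{181} (2004), 89--96.

\bibitem{F58} L. Fuchs, \emph{Abelian Groups}, Publishing House of the Hungarian Academy of Sciences, Budapest, 1958.

\bibitem{F} L. Fuchs, \emph{Infinite Abelian Groups}, Vols. I and II, Academic Press, 1970 and 1973.

\bibitem{GHS} R. G\"obel, D. Herden and S. Shelah, \emph{Prescribing endomorphism algebras of $\aleph_n$-free modules}, J. Eur. Math. Soc. \textbf{16} (2014), 1775--1816.

\bibitem{GM89} R. G\"obel and W. May, \emph{Independence in completions and endomorphism algebras}, Forum Math. \textbf{1} (1989), 215--226.

\bibitem{GM90} R. G\"obel and W. May, \emph{Four submodules suffice for realizing algebras over commutative rings}, J. Pure Appl. Algebra \textbf{65} (1990), 29--43.

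\bibitem{KTT} P. A. Krylov, A. A. Tuganbaev and A. V. Tsarev, \emph{$sp$-Groups and their endomorphism rings}, J. Math. Sci. \textbf{256} (2021), 299--340.

\bibitem{La} D. R. Larson, \emph{Reflexivity, algebraic reflexivity and linear interpolation}, Amer. J. Math. \textbf{110} (1988), 283--299.

\bibitem{Li} W. Liebert, \emph{Endomorphism rings of abelian $p$-groups}, in: Studies on Abelian Groups (Montpellier, 1967), Springer and Dunod, 1968, 239--258.

\bibitem{MS} T. Matsusaka and S. Seki, \emph{Some results on naive transcendence in the ring of integers modulo infinitely large primes}, arXiv:2604.25566.

\bibitem{Mih} T. Mihara, \emph{Notes on algebraic properties and non-standard analysis of the ring of integers modulo infinitely large primes}, arXiv:2605.00512.

\bibitem{Mis} V. M. Misyakov, \emph{Isomorphism of a ring to the endomorphism ring of an Abelian group}, J. Math. Sci. \textbf{128} (2005), 3484--3486.

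\bibitem{Sh} S. Shelah, \emph{Infinite abelian groups, Whitehead problem and some constructions}, Israel J. Math. \textbf{18} (1974), 243--256.

\bibitem{Z} H. Zassenhaus, \emph{Orders as endomorphism rings of modules of the same rank}, J. London Math. Soc. \textbf{42} (1967), 180--182.

\end{thebibliography}

\end{document}
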